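# Genus-zero quasimap wall-crossing by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the genus-zero wall-crossing and mirror theorems of Cheong, Ciocan-Fontanine and Kim, for all orbifold GIT quotients and with no hypothesis on torus orbits. We add $n$ auxiliary fields to the target. For large $n$ the wall-crossing is trivial for dimension reasons. Localization turns this into an identity on the original target that is polynomial in $n$, and we set $n=0$.

## 1. Introduction

Let a reductive group $G$ act on an irreducible affine lci variety $W$ over $\mathbb C$. Let $\theta$ be a character such that $W^{ss}=W^s$ is smooth and nonempty, and put
$$X=[W^{ss}/G]\subset\mathfrak X=[W/G],\qquad X_0=\operatorname{Spec}\mathbb C[W]^G.$$
Let $T$ be a torus, possibly trivial, that acts on $W$ and commutes with $G$. Write $\bar IX$ for the rigidified cyclotomic inertia stack, $\iota$ for its involution, and $H=H_T^*(\bar IX,\mathbb Q)$.

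We follow the conventions of [CCK]. The degree of an effective class $\beta$ is $d=\beta(L_\theta)$. The $\psi$-classes are those of the coarse curve. At a marking with isotropy of order $r$, we put $\widetilde{ev}_*=r\,\iota_*ev_*$.

For $\varepsilon\in\mathbb Q_{>0}\cup\{0+,\infty\}$, let $J^\varepsilon(\mathbf t)$ be the $\varepsilon$-quasimap $J$-function with input $\mathbf t\in H[\psi]$, recalled in §2. The case $\varepsilon=\infty$ is Gromov–Witten theory. The small $I$-function is $I=J^{0+}(0)=\sum q^\beta I_\beta$. A series *lies on Givental's cone* if it equals $J^\infty(\mathbf t)$ for some formal series $\mathbf t$ without constant term. We write $[\;]_+$ for the part with nonnegative powers of $z$.

**Theorem A.** *Put $\mu^\varepsilon(z)=\sum_{0<d\le1/\varepsilon}q^\beta[zI_\beta]_+$. Then*
$$J^\varepsilon(\mathbf t)=J^\infty\big(\mathbf t+\mu^\varepsilon(-\psi)\big).$$

The results of [CCK] are phrased using two more series. For $t,\alpha\in H$, put
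$$S_t^\varepsilon(\alpha)=\alpha+\sum_{\beta,m}\frac{q^\beta}{m!}\,\widetilde{ev}_{\bullet*}\Big(\frac{ev_\star^*\alpha\,\prod_{i=1}^m ev_i^*t}{z-\psi_\bullet}\cap[Q^\varepsilon_{0,m+2}(X,\beta)]^{\rm vir}\Big),$$
$$P^\varepsilon(t)=\sum_{\beta,m}\frac{q^\beta}{m!}\,\widetilde{ev}_{\star*}\Big(\eta_\infty\prod_{i=1}^m ev_i^*t\cap[QG^\varepsilon_{0,m+1,\beta}(X)]^{\rm vir}\Big).$$
Here $QG$ is the graph space, and $\eta_\infty$ is the equivariant class of $\infty\in\mathbb P^1$, pulled back at the marking $x_\star$.

For the next theorem, assume as in [CCK] that $X_0^T$ is finite, and extend scalars to the fraction field of $H_T^*(\mathrm{pt})$. This serves only to define the Poincaré pairing.

**Theorem B.** *Let $\tau(t)=t+O(q)$ be the coefficient of $1/z$ in $S_t^\varepsilon(1)$.*

1. *$S_t^\varepsilon=S^\infty_{\tau(t)}$.*
2. *$J^\varepsilon(t)=S_t^\varepsilon(P^\varepsilon(t))=S^\infty_{\tau(t)}\big(P^{\infty,\varepsilon}(\tau(t))\big)$ for a series $P^{\infty,\varepsilon}$ with coefficients in $H[z]$. The pair $(\tau,P^{\infty,\varepsilon})$ is the only one with this property. In the semi-positive case, where $J^\varepsilon=J_0(q)1+(t+J_1(q))/z+O(z^{-2})$, this reads*
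$$J^\varepsilon(t)/J_0=J^\infty\big((t+J_1)/J_0\big).$$
3. *For polynomials $p_i$ and characters $\eta_j$ of $G$, the big $I$-function*
$$\mathbb I=\sum_\beta q^\beta\exp\Big(\frac1z\sum_i t_i\,p_i\big(c_1(L_{\eta_j})+\beta(L_{\eta_j})z\big)\Big)I_\beta$$
*lies on Givental's cone.*

### Previous results

Parts (1) and (2) contain Conjecture 3.11 of [CCK]. The main theorem of that paper, Theorem 3.12, proves the conjecture when the $T$-fixed points are isolated. For (2) it also requires semi-positivity or isolated one-dimensional orbits. Theorem 4.2 of [CCK] is (3) under both isolatedness hypotheses. The proofs use the recursion, polynomiality and uniqueness method of Givental [G1] and Ciocan-Fontanine–Kim [CK1].

Complete intersections in projective space were treated in all genera in [CK2, CJR]. Wang [W] treated complete intersections in toric stacks in genus zero, by matching recursions obtained from two root-stack master spaces.

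The general case is due to Zhou, and Theorem A is his formula [Z, §1.12]. He crosses one wall at a time. At each wall he blows up the stack of weighted curves to "entangle" rational tails, builds a master space over the blow-up, proves that it is proper, and sums the resulting boundary contributions. The equivariant version in [GZZ] uses the same construction. Stephens [S] has begun an approach without master spaces, so far for projective space. Zhou's is the only method I know to have been carried out for all targets.

### What is new

The proof is new; the statements are known. It crosses all walls at once and uses only ordinary quasimaps to a projective bundle over $X$. It needs no blow-up, valuative criterion, edge computation or recursion relation. The two stability conditions are compared in one place, Lemma 2, by a dimension count. The argument does not give Zhou's results in higher genus.

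Several ingredients have precedents. For $n=1$ our projective bundle underlies the twisted graph spaces of [CJR, W]. Taking many copies of a field to gain positivity appears in [CGLL]. The collapsing map in §3 is Givental's [G1], constructed as in [To]. Absorbing branches into a descendant insertion, as in Lemma 3, is a device of Givental and Brown [B].

### What is assumed

We use virtual localization [GP, CKL] and the splitting of virtual classes at a node [AGV, §5.3; CKM].

We also use the foundations needed to state the theorems [CKM; CCK, §2]. For any triple $(W,G,\theta)$ as above, stable quasimaps and graph quasimaps of a given degree form Deligne–Mumford stacks of finite type, proper over $X_0$. They carry the perfect obstruction theory $(R\pi_*u^*\mathbb T_{\mathfrak X})^\vee$ relative to the stack of domain curves. There are finitely many effective classes of each degree, and only $\beta=0$ has degree zero.

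No other result of [CCK] is used. Deducing Theorem B from Theorem A takes three standard facts of Gromov–Witten theory, stated in §6.

## 2. The $J$-function

Replacing $(\theta,\varepsilon)$ by $(k\theta,\varepsilon/k)$ changes nothing. So we may assume that $\bigoplus_j\Gamma(W,L_\theta^j)^G$ is generated over $\mathbb C[W]^G$ by $T$-eigenvectors $f=(f_0,\dots,f_\ell)$ of degree one.

For a quasimap $u:C\to\mathfrak X$, put $L=u^*L_\theta$ and regard $f$ as a tuple of sections of $L$. The length of $u$ at $x$ is $\operatorname{ord}_xf=\min_i\operatorname{ord}_xf_i$.

A graph quasimap also has a degree-one map $\varphi:C\to\mathbb P^1$, which singles out a component $C_0$. Its markings will be $x_1,\dots,x_m,x_\star$. Call it **based** if $x_\star$ is the only point over $\infty$. Based curves form a smooth Artin stack of dimension $m$. Let $\mathcal G^\varepsilon_{m,\beta}$ be the stack of based $\varepsilon$-stable quasimaps. The group $\mathbb C_z^*$ acts through $\mathbb P^1$, with tangent weight $z$ at $0$.

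**Push-forwards.** Later a second group $\mathbb C_\lambda^*$ will act. Homology means $T\times\mathbb C_z^*\times\mathbb C_\lambda^*$-equivariant Borel–Moore homology. Suppose that an invariant map to $\bar IX$ is proper on the $\mathbb C_z^*\times\mathbb C_\lambda^*$-fixed locus. After inverting the weights that involve $z$ or $\lambda$, every class comes uniquely from that locus, so it can be pushed forward. We expand the result in $H((z^{-1}))((\lambda^{-1}))$. This push-forward is compatible with proper equivariant maps.

Write $\mathbf t^m=\prod_{i=1}^m(ev_i^*\mathbf t)(\psi_i)$, and define
$$J^\varepsilon(\mathbf t)=\sum_{\beta,m}\frac{q^\beta}{m!}\,\widetilde{ev}_{\star*}\big(\mathbf t^m\cap[\mathcal G^\varepsilon_{m,\beta}]^{\rm vir}\big).$$
This is the definition in [CCK]: our fixed locus is their $F^{m,\beta}_{\star,0}$, and their factor $\eta_\infty$ cancels the normal direction that moves $x_\star$.

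A series in $\mathbf t$ is understood as a collection of graded-symmetric multilinear maps. We may therefore substitute for $\mathbf t$ any formal series without constant term.

The following lemma is standard.

**Lemma 1.** *We have*
$$J^\varepsilon(\mathbf t)=1+\frac{\mathbf t(-z)}z+\sum_{0<d\le1/\varepsilon}q^\beta I_\beta+\sum_{\beta,m}\frac{q^\beta}{m!}\,\widetilde{ev}_{\bullet*}\frac{\mathbf t^m\cap[Q^\varepsilon_{0,m+1}(X,\beta)]^{\rm vir}}{z(z-\psi_\bullet)}.$$

*Proof.* At a fixed point, $C_0\setminus\{0,\infty\}$ contains no marking, node or base point.

Suppose that $0$ is neither a marking nor a node. Then $C=C_0$, $m=0$, and the length at $0$ is $d$. This locus is stable exactly when $\varepsilon d\le1$, and it does not otherwise depend on $\varepsilon$. It contributes $q^\beta I_\beta$, where $I_0=1$.

Otherwise $u|_{C_0}$ has degree zero and factors as $C_0=[\mathbb P^1/\mu_r]\to B\mu_r\to X$. Such maps are parametrized by the unrigidified inertia stack, which has degree $1/r$ over $\bar IX$. Moving the special point away from $0$ has weight $z$.

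If that point is a marking, then $\psi_1=-z$ and we get $\mathbf t(-z)/z$. If it is a node, an arbitrary stable quasimap is attached there. Smoothing the node has Euler class $(z-\psi_\bullet)/r$, and we get the last sum. ∎

Define the **input** of a series $F$ by
$$\operatorname{in}F=[zF-z]_+\big|_{z=-\psi}.$$
Lemma 1 gives $\operatorname{in}J^\varepsilon(\mathbf t)=\mathbf t+\mu^\varepsilon(-\psi)$. So Theorem A says that
$$J^\varepsilon(\mathbf t)=J^\infty\big(\operatorname{in}J^\varepsilon(\mathbf t)\big).\tag{1}$$
In bounded degree, $0+$ and $\infty$ are equivalent to rational values of $\varepsilon$. We therefore fix $\varepsilon\in\mathbb Q_{>0}$ and put $a=\varepsilon/2$.

## 3. Adding $n$ fields

### The auxiliary target

Let $\chi$ be the standard character of $\mathbb C^*$. For $n\ge0$, let $G\times\mathbb C^*$ act on $W\times\mathbb C\times\mathbb C^n$. Give the new coordinate $p$ weight $\chi-\theta$, and give the coordinates $s=(s_1,\dots,s_n)$ weight $\chi$. Put
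$$g=(pf_0,\dots,pf_\ell,s_1,\dots,s_n).$$

For rational $b>0$, use the rational character $a\theta+b\chi$ with stability parameter $1$. A semi-invariant of weight $k(a\theta+b\chi)$ is a sum of terms $h\,p^is^J$, where $i+|J|=kb$ and $h\in\mathbb C[W]$ has weight $(ka+i)\theta$. So these semi-invariants are spanned over $\mathbb C[W]^G$ by products of $ka$ entries of $f$ and $kb$ entries of $g$.

It follows that the semistable locus is $W^{ss}\times(\mathbb C^{1+n}\setminus0)$. It is smooth with finite stabilizers, so the foundations quoted in §1 apply. The quotient $Y_n$ is a $\mathbb P^n$-bundle over $X$, and the affine quotient is still $X_0$. The section $\{s=0\}\cong X$ has normal bundle $L_\theta^{\oplus n}$.

Concretely, a prestable quasimap to $Y_n$ consists of a prestable quasimap $u$ to $X$, a line bundle $M$, and sections
$$p\in H^0(M\otimes L^{-1}),\qquad s\in H^0(M)^{\oplus n},$$
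such that $g$ is nonzero at the nodes, markings and generic points. In particular, $L$ and $M$ descend to the coarse curve and have nonnegative degree on each component. Put $\delta=\deg M$.

By our description of the semi-invariants, a graph quasimap is stable exactly when
$$\begin{gathered}\omega^{\log}\otimes L^a\otimes M^b\text{ has positive degree on each component other than }C_0,\\ a\operatorname{ord}_xf+b\operatorname{ord}_xg\le1\quad\text{for all }x\in C.\end{gathered}\tag{2}$$

Let $\mathcal G^{b,n}_{m,\beta,\delta}$ be the stack of based stable quasimaps to $Y_n$ **with $s(x_\star)=0$**. Evaluation maps will be those of $u$, with values in $\bar IX$. The group $\mathbb C_\lambda^*$ scales $s$ with weight $\lambda$.

In genus zero $H^1(M(-x_\star))=0$, so
$$V=\pi_*M(-x_\star)$$
is a vector bundle of rank $\delta$. The condition $s(x_\star)=0$ replaces the deformation space $\pi_*M^{\oplus n}$ of $s$ by $V^{\oplus n}$. Relative to the stack of based curves, the virtual tangent bundle is therefore
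$$R\pi_*u^*\mathbb T_{\mathfrak X}+R\pi_*(M\otimes L^{-1})-\mathcal O+V^{\oplus n}.\tag{3}$$

### The case $n=0$

Here $p$ is generically nonzero on every component, so $\delta\ge d$. If $\delta=d$, then $p$ identifies $M$ with $L$, and (2) is $(a+b)$-stability of $u$. If $b=2$, then (2) forbids zeros of $pf$, which forces $\delta=d$. Thus, with their obstruction theories,
$$\mathcal G^{a,0}_{m,\beta,d}=\mathcal G^\varepsilon_{m,\beta},\qquad \mathcal G^{2,0}_{m,\beta,d}=\mathcal G^\infty_{m,\beta},\qquad \mathcal G^{2,0}_{m,\beta,\delta}=\varnothing\quad(\delta\ne d).\tag{4}$$

### Collapsing the tails

Work on coarse curves. Each node cuts off a tail $E$, the side that does not contain $C_0$. The stack of all triples $(C,\varphi,M)$ is smooth, and the smoothing parameters of the nodes are part of a local coordinate system on it. So the tails are Cartier divisors in its universal curve. Put
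$$\Delta=\sum_E\deg(M|_E)\,E.$$
This divisor is effective when $M$ has nonnegative degree on each component.

The bundle $\mathcal O(E)$ has degree $-1$ on the component of $E$ at the node, degree $1$ on the component across the node, and degree $0$ elsewhere. Hence $M(\Delta)$ has degree zero on all components except $C_0$. So it is $\varphi^*\mathcal O(\delta)$, up to a line bundle from the base.

In any family, the map $M\to M(\Delta)$ therefore turns sections $\sigma$ of $M$ into binary forms $\bar\sigma$ of degree $\delta$, up to a common scalar. If $\sigma|_{C_0}\neq0$, then
$$\operatorname{div}\bar\sigma=\operatorname{div}(\sigma|_{C_0})+\sum_{E\text{ attached to }C_0}\deg(M|_E)\,\varphi(E).\tag{5}$$
Otherwise $\bar\sigma=0$.

Apply this to $(L,f)$ and to $(M,g)$. Let $\mathbb P_f$ and $\mathbb P_g$ be the projective spaces of tuples of binary forms that contain $\bar f$ and $\bar g$. On the full graph space of $Y_n$ we obtain an equivariant morphism
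$$\big(ev_\star,\ \varphi(x_1),\dots,\varphi(x_m),\varphi(x_\star),\ \bar f,\ \bar g\big):QG\longrightarrow\bar IX\times(\mathbb P^1)^{m+1}\times\mathbb P_f\times\mathbb P_g.$$
It is proper, because its source is proper and its target is separated over $X_0$.

Let $B$ be the locally closed substack of the target defined by
$$\varphi(x_\star)=\infty,\quad\varphi(x_i)\ne\infty\ \ (1\le i\le m),\quad\bar f(\infty)\ne0,\quad\bar g(\infty)\ne0,\quad\bar s(\infty)=0.$$
Over $B$, a tail attached at $\infty$ would have at most one marking and, by (5), degree zero for both $L$ and $M$. This contradicts (2). So the preimage of $B$ is exactly our based stack, and we have a proper equivariant map
$$c^b:\mathcal G^{b,n}_{m,\beta,\delta}\longrightarrow B.$$

The stack $B$ does not depend on $b$. Its $\mathbb C_z^*$-fixed locus is $\bar IX\times\mathbb P^\ell\times\mathbb P^\ell$, which is proper over $\bar IX$. Hence $\widetilde{ev}_{\star*}$ is defined on $\mathcal G^{b,n}_{m,\beta,\delta}$ and factors through $c^b_*$.

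## 4. Two lemmas

Define
$$F_n^b(\mathbf t)=\sum_{\beta,\delta,m}\frac{q^\beta y^\delta}{m!}\,\lambda^{n\delta}\;\widetilde{ev}_{\star*}\big(\mathbf t^m\cap[\mathcal G^{b,n}_{m,\beta,\delta}]^{\rm vir}\big).$$

**Lemma 2 (dimension count).** *Fix $m,\beta,\delta$ and insertions $\mathbf t_1,\dots,\mathbf t_m\in H[\psi]$. For all sufficiently large $n$, the corresponding coefficient of $F_n^b$ is independent of $b$.*

*Proof.* We show that the class
$$\xi^b=c^b_*\Big(\prod_i(ev_i^*\mathbf t_i)(\psi_i)\cap[\mathcal G^{b,n}_{m,\beta,\delta}]^{\rm vir}\Big)\in H_*(B)$$
is independent of $b$. Let $Z\subset B$ be the closed locus where the forms $\bar g$ have a common zero.

Over $B\setminus Z$, formula (5) shows that $g$ has no zero on $C_0$ and that $M$ has degree zero on every other component. Then $g$ has no zero at all, so $b$ disappears from (2). Over $B\setminus Z$ the stacks, their obstruction theories and their insertions are therefore the same for all $b$. Hence $\xi^b|_{B\setminus Z}$ is independent of $b$.

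If $\delta=0$, then $Z$ is empty and we are done. Otherwise, a tuple with a common zero is a linear form times a tuple of forms of degree $\delta-1$. In $\mathbb P_g$ such tuples form a locus of dimension at most $(\ell+1)\delta+n(\delta-1)$, given that the last $n$ forms also vanish at $\infty$ and the common zero is not $\infty$. Thus
$$\dim Z\le n(\delta-1)+O(1),$$
where $O(1)$ is independent of $n$ and $b$.

On the other hand, by (3) and Riemann–Roch, every component of the virtual class has dimension $n\delta+O(1)$. The insertions have bounded degree. So for large $n$, every homogeneous part of $\xi^b$ has homological degree $j>2\dim Z$.

In these degrees the equivariant homology $H_j(Z)$ vanishes. The exact sequence
$$H_j(Z)\longrightarrow H_j(B)\longrightarrow H_j(B\setminus Z)$$
then shows that $\xi^b$ is determined by its restriction to $B\setminus Z$. ∎

Next we express $F_n^b$ using the stacks with $n=0$. Let $\nu$ be an indeterminate, put $c_\lambda(V)=\sum_jc_j(V)\lambda^{-j}$, and define
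$$\mathcal J_\nu^b(\mathbf t)=\sum_{\beta,\delta,m}\frac{q^\beta y^\delta}{m!}\,\widetilde{ev}_{\star*}\big(\mathbf t^m\,c_\lambda(V)^{-\nu}\cap[\mathcal G^{b,0}_{m,\beta,\delta}]^{\rm vir}\big).$$
By the binomial series, its coefficients lie in $H((z^{-1}))[\nu][[\lambda^{-1}]]$. That is, the coefficient of each power of $\lambda$ is **polynomial in $\nu$**.

We also have
$$\operatorname{in}\mathcal J_\nu^2(\mathbf t)=\mathbf t,\tag{6}$$
where the input is taken separately for each power of $\lambda$. To see this, use (4) and the fixed loci in Lemma 1 for $\varepsilon=\infty$. On the loci that give $1$ and $\mathbf t(-z)/z$, we have $V=0$. On the others, $V$ is $H^0(L(-x_\bullet))$ of the attached curve, on which $\mathbb C_z^*$ acts trivially. Their contributions therefore remain $O(z^{-2})$.

**Lemma 3 (localization).** *For each $n\ge1$ and each $b$, there is a series $R_n^b(\mathbf t)$, divisible by $y$ and with coefficients in $H[\psi]((\lambda^{-1}))$, such that*
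$$F_n^b(\mathbf t)=\mathcal J_n^b\big(\mathbf t+R_n^b(\mathbf t)\big).$$

*Proof.* We localize with respect to $\mathbb C_\lambda^*$.

*The fixed locus.* At a fixed point, a finite cover of $\mathbb C_\lambda^*$ acts on $(C,\varphi,u,M,p)$ by automorphisms that rescale $s$. By stability, it acts trivially on every component where $s\equiv0$. It rescales the rational functions $s_j/(pf_i)$, so it acts nontrivially on every component where $p\not\equiv0$ and $s\not\equiv0$.

The action preserves $\varphi$, so it is trivial on $C_0$. Since $p(x_\star)\ne0$, we get $s\equiv0$ on $C_0$.

Call the maximal connected subcurve containing $C_0$ on which $s\equiv0$ the *trunk*. Call the trees attached to it the *branches*. At an attaching node $s=0$, and hence $p\ne0$. So the action on the adjacent component of the branch is nontrivial, and its cotangent weight at the node is nonzero.

Let $\mathcal B_{m,\beta,\delta}$ be the open and closed part of the fixed locus of $Q_{0,m+1}(Y_n,(\beta,\delta))$ where $s(x_\bullet)=0$ and the cotangent weight at $x_\bullet$ is nonzero. Here stability is again given by $a\theta+b\chi$. This stack is proper over $\bar IX$. It is empty unless $\delta>0$, because $x_\bullet$ is an isolated zero of $s$.

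Stability is checked component by component. So a fixed point with $k$ branches consists of an arbitrary object of $\mathcal G^{b,0}$ with $k$ extra markings, glued to $k$ arbitrary objects of the stacks $\mathcal B$.

The same description holds in families. Indeed, smoothing an attaching node has nonzero weight, and so does deforming $s$ on the trunk. Thus, after ordering the branches, the fixed locus is a disjoint union of fibre products
$$\mathcal G^{b,0}\times_{(\bar IX)^k}(\mathcal B_1\times\dots\times\mathcal B_k),$$
with bands inverted at the nodes.

*The contributions.* Apply the normalization sequence at the attaching nodes to the obstruction theory. Each node subtracts
$$T\bar IY_n=T\bar IX\oplus(L_\theta\otimes\mathbb C_\lambda)^{\oplus n}$$
and adds a smoothing line $\Theta$. We have $c_1(\Theta)=(-\psi-\psi_\bullet)/r$, where $\psi$ belongs to the trunk, $\psi_\bullet$ belongs to the branch, and $r$ is the order of the node.

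As in the splitting axiom, the fixed part gives the product of the virtual classes of the factors, pulled back along the diagonals of $\bar IX$. The moving part is
$$(V\otimes\mathbb C_\lambda)^{\oplus n}+\sum_{j=1}^k\Big(N^{\rm vir}_{\mathcal B_j}-ev_\bullet^*(L_\theta\otimes\mathbb C_\lambda)^{\oplus n}+\Theta_j\Big),$$
where $V$ is the bundle of the trunk. The inverse Euler class of the first term, multiplied by the trunk's share of $\lambda^{n\delta}$, is $c_\lambda(V)^{-n}$.

Now push forward to the trunk. Each branch becomes an insertion of
$$R_n^b(\mathbf t)=\sum_{\beta,\delta,m}\frac{q^\beta y^\delta}{m!}\,\lambda^{n\delta}\,(\lambda+c_1(L_\theta))^n\;\widetilde{ev}_{\bullet*}\frac{\mathbf t^m\cap[\mathcal B_{m,\beta,\delta}]^{\rm vir}}{(-\psi-\psi_\bullet)\,e(N^{\rm vir}_{\mathcal B})}.$$
Since $\psi_\bullet$ has nonzero $\lambda$-weight, the expansion in $1/\lambda$ has coefficients polynomial in $\psi$.

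Finally, sum over the distributions of the markings and divide by $k!$ for the ordering of the branches. The result is the multinomial expansion of $\mathcal J_n^b(\mathbf t+R_n^b)$. ∎

We never evaluate $R_n^b$. We use only that it is divisible by $y$.

## 5. Proof of Theorem A

Put
$$\Phi_\nu(\mathbf t)=\mathcal J_\nu^a(\mathbf t)-\mathcal J_\nu^2\big(\operatorname{in}\mathcal J_\nu^a(\mathbf t)\big).$$
The substitution is defined because $\operatorname{in}\mathcal J_\nu^a(\mathbf t)$ has no constant term. The coefficients of $\Phi_\nu$ again lie in $H((z^{-1}))[\nu][[\lambda^{-1}]]$. We prove that $\Phi_\nu=0$ by induction on the power of $y$.

Suppose that $\Phi_\nu$ is divisible by $y^\delta$, identically in $\mathbf t$ and $\nu$. This is vacuous for $\delta=0$.

Fix $\beta$, $m$ and $\mathbf t_1,\dots,\mathbf t_m\in H[\psi]$. Put $\mathbf t=\sum w_i\mathbf t_i$ with formal variables $w_i$. Write $\equiv$ for equality modulo monomials whose $q$-degree exceeds $d$, whose $y$-degree exceeds $\delta$, or whose $w$-degree exceeds $m$. Only finitely many monomials survive.

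For every sufficiently large integer $n$, Lemmas 2 and 3 give
$$\mathcal J_n^a(\mathbf t+R_n^a)=F_n^a(\mathbf t)\equiv F_n^2(\mathbf t)=\mathcal J_n^2(\mathbf t+R_n^2).$$
Taking inputs and using (6), we get
$$\operatorname{in}\mathcal J_n^a(\mathbf t+R_n^a)\equiv\mathbf t+R_n^2.$$
Together these say that $\Phi_n(\mathbf t+R_n^a)\equiv0$.

Now $\Phi_n$ is divisible by $y^\delta$, and $R_n^a$ is divisible by $y$. Hence
$$\Phi_n(\mathbf t)\equiv\Phi_n(\mathbf t+R_n^a)\equiv0.$$
So for each $j$, the coefficient of $w_1\cdots w_m\,q^\beta y^\delta\lambda^{-j}$ in $\Phi_\nu(\mathbf t)$ is a polynomial in $\nu$ that vanishes at all large integers. It is therefore zero. Since $\beta$, $m$ and the $\mathbf t_i$ were arbitrary, $\Phi_\nu$ is divisible by $y^{\delta+1}$. This completes the induction.

Set $\nu=0$. The identity $\Phi_0=0$ involves only monomials $q^\beta y^\delta$ with $\delta\ge d$. On such series there is a ring homomorphism that sends $q^\beta y^\delta$ to $q^\beta$ if $\delta=d$, and to $0$ if $\delta>d$. By (4), it takes $\mathcal J_0^a$ to $J^\varepsilon$ and $\mathcal J_0^2$ to $J^\infty$. So it takes the identity $\Phi_0=0$ to (1). ∎

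## 6. Proof of Theorem B

Let $\mathcal H_+$ be the space of series in $q$ and any auxiliary formal variables, with coefficients in $H[z]$. Write $S_\tau=S_\tau^\infty$. We use the following facts of genus-zero Gromov–Witten theory.

* **(C1)** $S_\tau(1)=J^\infty(\tau)$, and $S_\tau^*(-z)=S_\tau(z)^{-1}$.
* **(C2)** For each $\mathbf t$ without constant term there is a $\tau$ without constant term such that $J^\infty(\mathbf t)\in S_\tau\mathcal H_+$. This space is exactly the set of directional derivatives $z\,\partial_{\mathbf v}J^\infty(\mathbf t)$.
* **(C3)** Each space $S_\tau\mathcal H_+$ is preserved by the operators
$$D_\eta:\ q^\beta\alpha\longmapsto q^\beta\big(c_1(L_\eta)+\beta(L_\eta)z\big)\alpha.$$

These are formal consequences of the string, dilaton and divisor equations and the topological recursion relations. See [G2] and [G3, §2], and for orbifolds [Ts] and [CCIT, Appendix B]. They do not involve quasimaps.

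**Part (1).** By Theorem A and (C2), there is a $\tau$ such that $S_\tau\mathcal H_+$ contains $J^\varepsilon(t)$ and all the derivatives $z\partial_\alpha J^\varepsilon(t)$. By Lemma 1,
$$z\partial_\alpha J^\varepsilon(t)=S_t^\varepsilon(\alpha).$$
So $S_\tau^{-1}S_t^\varepsilon(\alpha)$ lies in $\mathcal H_+$. It also equals $\alpha+O(1/z)$, and therefore equals $\alpha$. Thus $S_t^\varepsilon=S_\tau$. Since $S_\tau(1)=1+\tau/z+O(z^{-2})$, we have $\tau=\tau(t)$.

**Part (2).** Compute $P^\varepsilon$ by $\mathbb C_z^*$-localization. Only fixed points with $x_\star$ over $\infty$ contribute, and $\eta_\infty$ cancels the direction that moves away from $\infty$.

Such a fixed point is either based, or is obtained from a based one by attaching at $\infty$ a stable quasimap that carries $x_\star$. Smoothing the new node has Euler class $(-z-\psi_\bullet)/r$. Summing the two cases gives
$$P^\varepsilon=(S_t^\varepsilon)^*(-z)\,J^\varepsilon.$$
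By part (1) and (C1), $J^\varepsilon=S_t^\varepsilon(P^\varepsilon)=S_{\tau(t)}(P^\varepsilon)$, and $P^\varepsilon\in\mathcal H_+$. The map $\tau(t)=t+O(q)$ is invertible, so we may define $P^{\infty,\varepsilon}$ by $P^{\infty,\varepsilon}(\tau(t))=P^\varepsilon(t)$.

For uniqueness, suppose that $S_{\tau'}P'=S_\tau P=J^\varepsilon$. Both $P$ and $P'$ have constant term $1$. At the lowest order in $(q,t)$ where the two pairs differ, the equation reads
$$(P'-P)+(\tau'-\tau)/z=0.$$
This forces both differences to vanish.

Now suppose the target is semi-positive. By Riemann–Roch, $I_\beta$ is homogeneous of degree $-\beta(\det\mathbb T_{\mathfrak X})\le0$, where $\deg z=1$ and $H$ has its age-shifted grading. So Lemma 1 gives
$$J^\varepsilon=J_0+(t+J_1)/z+O(z^{-2}),$$
where $J_0$ and $J_1$ are independent of $t$, and the coefficients of $J_0$ have degree zero in $H$. Then $P^\varepsilon=S_\tau^{-1}J^\varepsilon=J_0+O(1/z)$, so $P^\varepsilon=J_0$.

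The last formula in (2) presupposes, as in [CCK], that $J_0$ is a multiple of $1$. This is automatic unless $X$ has a twisted sector of age zero. We then get $J^\varepsilon=J_0\,J^\infty(\tau)$, and the coefficient of $1/z$ gives $\tau=(t+J_1)/J_0$.

**Part (3).** We use the flow argument of Iritani and Givental; see [G3]. Put $\mathcal D=\sum_it_i\,p_i(D_{\eta_j})$, so that $\mathbb I=e^{\mathcal D/z}I$. By (C2) and (C3),
$$\mathcal DJ^\infty(\mathbf t)=z\,\partial_{\mathbf v(\mathbf t)}J^\infty(\mathbf t),\qquad\text{where }\ \mathbf v(\mathbf t)=[\mathcal DJ^\infty(\mathbf t)]_+\big|_{z=-\psi}.$$
Solve $d\mathbf t/d\sigma=\mathbf v(\mathbf t)$ as a power series in $\sigma$, with initial value $\mu^{0+}(-\psi)$. Then $F=J^\infty(\mathbf t(\sigma))$ satisfies $z\,dF/d\sigma=\mathcal DF$. By Theorem A, $F|_{\sigma=0}=I$. Hence $F=e^{\sigma\mathcal D/z}I$.

The coefficient of $\sigma^k$ in $\mathbf t(\sigma)$ has degree $k$ in the $t_i$, so we may set $\sigma=1$. This shows that $\mathbb I$ lies on the cone. ∎

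## References

* [AGV] D. Abramovich, T. Graber, A. Vistoli, *Gromov–Witten theory of Deligne–Mumford stacks*, Amer. J. Math. 130 (2008).
* [B] J. Brown, *Gromov–Witten invariants of toric fibrations*, IMRN (2014).
* [CCIT] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *Computing genus-zero twisted Gromov–Witten invariants*, Duke Math. J. 147 (2009).
* [CCK] D. Cheong, I. Ciocan-Fontanine, B. Kim, *Orbifold quasimap theory*, Math. Ann. 363 (2015); arXiv:1405.7160.
* [CGLL] H.-L. Chang, S. Guo, J. Li, W.-P. Li, *The theory of N-mixed-spin-P fields*, Geom. Topol. 25 (2021).
* [CJR] E. Clader, F. Janda, Y. Ruan, *Higher-genus quasimap wall-crossing via localization*, arXiv:1702.03427.
* [CK1] I. Ciocan-Fontanine, B. Kim, *Wall-crossing in genus zero quasimap theory and mirror maps*, Algebr. Geom. 1 (2014).
* [CK2] I. Ciocan-Fontanine, B. Kim, *Quasimap wall-crossings and mirror symmetry*, Publ. Math. IHÉS 131 (2020).
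* [CKL] H.-L. Chang, Y.-H. Kiem, J. Li, *Torus localization and wall crossing for cosection localized virtual cycles*, Adv. Math. 308 (2017).
* [CKM] I. Ciocan-Fontanine, B. Kim, D. Maulik, *Stable quasimaps to GIT quotients*, J. Geom. Phys. 75 (2014).
* [G1] A. Givental, *Equivariant Gromov–Witten invariants*, IMRN (1996).
* [G2] A. Givental, *Symplectic geometry of Frobenius structures*, in *Frobenius Manifolds*, Vieweg (2004).
* [G3] A. Givental, *Explicit reconstruction in quantum cohomology and K-theory*, arXiv:1506.06431.
* [GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).
* [GZZ] S. Guo, Q. Zhang, Y. Zhou, *Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections*, arXiv:2608.29870.
* [S] S. Stephens, *Strictly semistable quasimaps on the wall*, arXiv:2606.13783.
* [To] Y. Toda, *Moduli spaces of stable quotients and wall-crossing phenomena*, Compos. Math. 147 (2011).
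* [Ts] H.-H. Tseng, *Orbifold quantum Riemann–Roch, Lefschetz and Serre*, Geom. Topol. 14 (2010).
* [W] J. Wang, *A mirror theorem for Gromov–Witten theory without convexity*, Forum Math. Sigma 13 (2025), e72.
* [Z] Y. Zhou, *Quasimap wall-crossing for GIT quotients*, Invent. Math. 227 (2022); arXiv:1911.02745.
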